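# Continuity Equation for the Fisher Information of Arbitrary Quantum Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** When laser light scatters off an object, the Fisher information about the object obeys a local conservation law. For squeezed, entangled or thermal light the information is not additive over detectors, which has stood in the way of such a law. Here we construct a flux for any state of finitely many probe modes with a finite fourth moment of the photon number. It obeys a local continuity equation in dispersive and absorbing media at any bandwidth, and the flux entering the detector equals the quantum Fisher information of the detected light exactly. We prove that it gives the only distribution of information over the detected channels that meets four consistency requirements. In general the flux depends on which light is detected, and part of it enters with the probe. Each of these features is absent for all scatterers if and only if the probe is coherent, in which case the known flux is recovered.

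---

The precision with which a parameter θ can be inferred from light is set by the quantum Fisher information (QFI), the largest Fisher information that any measurement can extract [1]. For coherent light the QFI is a quadratic form in the derivative of the scattered field [2]. Hüpfl et al. [3] showed that it then has a local flux,

$$\mathbf S^{\rm coh}=\frac{2}{\hbar\omega}\,{\rm Re}\,(\partial_\theta\mathbf E^*\times\partial_\theta\mathbf H),\tag{1}$$

with sources where the permittivity depends on θ and sinks where the medium absorbs. Equation (1) has since been used to engineer the surroundings of a target [4,5] and to study information transport in disordered media [6].

This work relies on coherent illumination. For other probes much is known about the total QFI, including its dependence on the mode structure [7], optimal probes for complex media [8,9] and upper bounds set by absorption [10]. The QFI of subsystems [11,12] and its loss to an environment [13] have also been studied. To our knowledge, none of these results provides a spatial flux. The difficulty is visible in the state $(e^{iN\theta}|N,0\rangle+|0,N\rangle)/\sqrt2$. Its two beams together carry a QFI of $N^2$, while each alone carries none.

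Here we extend the continuity equation to general quantum light. We credit each channel with the rate at which the QFI responds to its detection efficiency, averaged over a uniform attenuation of the whole detector. This average is borrowed from the diagonal formula of Aumann and Shapley for cooperative games [14]. We show that the resulting shares are the Poynting fluxes of a few classical fields, which can be followed back through the scattering medium.

## 1 Flow of quantum Fisher information

We consider a non-magnetic linear medium with complex permittivity $\epsilon(\mathbf r,\omega;\theta)$. The probe occupies $d$ orthonormal incident wave packets of any shape and bandwidth. Their annihilation operators are $a_j$, the total photon number is $N$, and the coherence matrix is $n_{jk}=\langle a_k^\dagger a_j\rangle$. Idler beams are included as modes that bypass the target.

Mode $j$ excites a classical field $\Phi_j=(\mathbf E_j,\mathbf H_j)$. We normalize spectral amplitudes so that

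$$\mathbf s[\Phi]=\int\frac{d\omega}{2\hbar\omega}\,{\rm Re}\,(\mathbf E^*\times\mathbf H)\tag{2}$$

is the time-integrated photon flux. A detector is a set of outgoing channels on which any joint measurement is allowed. The matrix $T$ maps the $d$ incident amplitudes to the detected ones, and a prime denotes $\partial_\theta$. We make three assumptions.

- The medium is passive and emits no thermal photons. Its scattering matrix, including absorption channels, is differentiable in θ.
- The probe state is independent of θ and has $\langle N^4\rangle<\infty$. It may be mixed, entangled and non-Gaussian. All other inputs are in vacuum.
- No superposition of probe modes misses the detector completely, so that $T^\dagger T>0$.

The QFI $\mathcal F$ of the detected light depends on the medium only through the $2d\times2d$ overlap matrix

$$G=Z^\dagger Z=\begin{pmatrix}T^\dagger T&T^\dagger T'\\ T'^\dagger T&T'^\dagger T'\end{pmatrix},\qquad Z=(T,\;T').$$

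It takes the form (Supplementary Material S1)

$$\mathcal F(G)=4\,{\rm Tr}(nG_{22})+\mathcal Q(G_{11},G_{12}),\tag{3}$$

where $\mathcal Q$ is determined by the probe and vanishes for $G_{12}=0$. This is a version, for lossy scattering, of a decomposition due to Gessner, Treps and Fabre [7]. We define the gradient by $\delta\mathcal F={\rm Tr}(\nabla\mathcal F\,\delta G)$ and introduce the weight matrix

$$C=\int_0^1\nabla\mathcal F(\eta G)\,d\eta .\tag{4}$$

The argument $\eta G$ describes the same experiment with the detection efficiency reduced by a factor η.

**Result 1.** *The integral (4) exists and is positive semidefinite, with $C_{22}=4n$. Write $C=\sum_{k=1}^{2d}\xi_k\xi_k^\dagger$ with $\xi_k=(x_k,y_k)\in\mathbb C^d\oplus\mathbb C^d$, and define*

$$\tilde\Phi_k=\sum_j\left(x_{kj}\Phi_j+y_{kj}\,\partial_\theta\Phi_j\right),\qquad \mathbf S=\sum_k\mathbf s[\tilde\Phi_k].\tag{5}$$

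*The flux $\mathbf S$ is independent of how $C$ is decomposed. Its flow into every detected channel is non-negative, and its total flow into the detector equals $\mathcal F$. Throughout space it satisfies*

$$\nabla\cdot\mathbf S=\sigma+\sigma^{\rm abs},\tag{6}$$

*where, with $\mathbf E^0_k=\sum_jy_{kj}\mathbf E_j$,*

$$\sigma=-\sum_k\int\frac{d\omega}{2\hbar}\,{\rm Im}\big[(\partial_\theta\epsilon)\,\tilde{\mathbf E}_k^*\cdot\mathbf E_k^0\big],\qquad \sigma^{\rm abs}=-\sum_k\int\frac{d\omega}{2\hbar}\,{\rm Im}(\epsilon)\,|\tilde{\mathbf E}_k|^2\le0 .$$

The sources are thus confined to the target, and the remaining sinks to the absorbers, even for entangled probes. A coherent probe of amplitude α has $\mathcal F=4\|T'\alpha\|^2$. Then $C$ is built from the single vector $\xi=(0,2\alpha)$, and the flux, source and sink reduce to those of Ref. [3]. A time-resolved form is given in Methods M1.

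For other probes the flux also involves the undifferentiated fields $\Phi_j$. Since $\partial_\theta\Phi_j$ has no incident part, the total incoming flux is

$$\mathcal F_{\rm ref}=\sum_k\|x_k\|^2={\rm Tr}\,C_{11}.$$

We call this the reference flux. Nothing about θ can be learned from the incident light, and $\mathcal F_{\rm ref}$ instead records the value that its correlations will have at the detector.

The reference flux controls how far the QFI can depart from the shot-noise expression $\mathcal F_{\rm sn}=4\,{\rm Tr}(nG_{22})$. We have $\mathcal F=\sum_k\|Tx_k+T'y_k\|^2$, $\mathcal F_{\rm sn}=\sum_k\|T'y_k\|^2$ and $\|T\|\le1$. The triangle inequality gives

$$\big|\sqrt{\mathcal F}-\sqrt{\mathcal F_{\rm sn}}\big|\le\sqrt{\mathcal F_{\rm ref}} .\tag{7}$$

A QFI of order $\langle N\rangle^2$ therefore requires an incoming flux of at least that order.

## 2 Steering information with photon statistics

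For several common single-mode probes the flux takes the explicit form (Methods M2)

$$\mathbf S=4\bar n\int_0^1\mathbf s[\partial_\theta\Phi-\lambda_\eta\Phi]\,d\eta,\qquad \lambda_\eta=\frac{\eta Q_1\,{\rm Re}\,z}{1+\eta Q_1\tau}+i\,\frac{\eta Q_2\,{\rm Im}\,z}{1+\eta Q_2\tau},\tag{8}$$

where $\tau=T^\dagger T$ and $z=T^\dagger T'$. The parameters are as follows.

| Probe | $Q_1$ | $Q_2$ |
|---|---|---|
| Coherent, mean photon number $\bar n$ | 0 | 0 |
| Fock state with $\bar n$ photons | −1 | ∞ |
| Thermal, mean photon number $\bar n$ | $\bar n$ | ∞ |
| Bright squeezed, amplitude and phase variances $V_1,V_2$ | $V_1-1$ | $V_2-1$ |

In the last row the vacuum variance is 1 and $\bar n=|\alpha|^2$. There Eq. (8) gives the part of the flux proportional to $|\alpha|^2$, and the remainder is independent of α.

As an illustration, we return to the lossless one-dimensional barrier of Ref. [3], whose position θ is probed at wave number $k$. For coherent light all the information is reflected, because the transmission amplitude does not depend on θ.

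Let the reflectance be $\mathcal R$ and let both sides be detected. Then $\tau=1$ and $z=2ik\mathcal R$. With $V=1+Q_2$, the total information and its transmitted share are

$$\mathcal F=16\bar nk^2\mathcal R\Big(1-\mathcal R+\frac{\mathcal R}{V}\Big),\qquad \mathcal F_{\rm trans}=16\bar nk^2\mathcal R^2(1-\mathcal R)\Big(1+\frac1V-\frac{2\ln V}{V-1}\Big).\tag{9}$$

The transmitted fraction vanishes for coherent light ($V\to1$). For Fock and thermal light ($V\to\infty$) it equals $\mathcal R$, so information and energy split in opposite ratios. For strong phase squeezing ($V\to0$) it tends to $1-\mathcal R$, and information follows energy. The transmitted beam earns its share by serving as a reference for the reflected one.

## 3 Uniqueness of the flux

There are many ways to divide a total among channels, so the choice (4) needs justification. By an experiment we mean a finite series of independent runs of the kind described in Sec. 1, all read out in the same $m$ channels. Its efficiency function $f(M)$ is the total QFI when a filter with amplitude transmission matrix $\sqrt M$, $0<M<1$, precedes the detector. For one run, $f(M)=\mathcal F(Z^\dagger MZ)$.

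Consider any rule that assigns a Hermitian $m\times m$ matrix $J$ to every experiment, where $v^\dagger Jv$ is the information credited to the channel with unit mode vector $v$. We impose four requirements.

1. **Completeness.** ${\rm Tr}\,J$ equals the QFI.
2. **Wave propagation.** A fixed lossless network before the detector, described by an isometry $W$, maps $J$ to $WJW^\dagger$.
3. **Additivity.** The matrices of independent experiments add.
4. **Monotonicity.** If every improvement of the detector benefits one experiment at least as much as another, the first receives at least as much credit in every channel. That is, if $f_1-f_2$ is non-decreasing in $M$ in the matrix order, then $J_1\ge J_2$.

The last requirement is modelled on Young's axiom for cost allocation [15].

**Result 2.** *Exactly one rule meets requirements 1–4. It is*

$$J=\int_0^1\nabla f(\eta\mathbb 1)\,d\eta,\tag{10}$$

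*which for a single run equals $ZCZ^\dagger$, the outgoing flux of Result 1.*

When the columns of $Z$ are linearly independent, $J$ determines $C$. The requirements then fix a flux of the form (5) inside the medium as well. Equation (10) also gives the shares an operational meaning, since they can be obtained by recording how the attainable precision responds to attenuators.

## 4 The special role of coherent light

The weights $C$ depend on the detector through $G$. Moreover, the flux into part of a detector is a share of the joint QFI, and need not equal the QFI of that part alone. One might hope for a flux that is independent of the detector and yields the QFI of whichever channels are collected. Such a flux would make the QFI additive over disjoint detectors, which the next result rules out.

**Result 3.** *For a given probe the following statements are equivalent.*

*(a) The probe is a coherent state.*

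*(b) For every passive linear network, the QFI is additive over disjoint detectors.*

*(c) For every passive linear network, the reference flux vanishes.*

The detector-independent picture of Ref. [3] therefore holds for all scatterers only for coherent light. For any other probe, the dependence on the detector is unavoidable.

## 5 Conclusion

We have shown that the QFI of general quantum light has a flux with local sources and sinks, and that its distribution over the detected channels is unique under four requirements. The flux is built from at most $2d$ classical fields, so it can be computed with existing Maxwell solvers once the weights are known. The quantum state enters only through one $2d\times2d$ matrix.

Our results are analytical and restricted to the assumptions of Sec. 1. They do not cover gain, thermal emission by the medium, nonlinear response, or detectors that are exactly dark for some probe mode.

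## Methods

### M1 Time-resolved form

For narrowband pulses in a non-dispersive dielectric, the envelope approximation of Ref. [3] gives

$${\rm Re}(\epsilon)\,\partial_t\tilde{\mathbf E}_k=\nabla\times\tilde{\mathbf H}_k+i\omega\big(\epsilon\tilde{\mathbf E}_k+(\partial_\theta\epsilon)\mathbf E^0_k\big),\qquad \mu_0\partial_t\tilde{\mathbf H}_k=-\nabla\times\tilde{\mathbf E}_k+i\omega\mu_0\tilde{\mathbf H}_k .$$

Multiplying by $\tilde{\mathbf E}_k^*$ and $\tilde{\mathbf H}_k^*$ and adding real parts yields

$$\partial_tu+\nabla\cdot\mathbf S=\sigma+\sigma^{\rm abs},\qquad u=\frac1{4\hbar\omega}\sum_k\big({\rm Re}(\epsilon)|\tilde{\mathbf E}_k|^2+\mu_0|\tilde{\mathbf H}_k|^2\big)\ge0 .$$

Here $\mathbf S$, σ and $\sigma^{\rm abs}$ are evaluated on the envelopes, without frequency integrals. The weights are constant and refer to the final readout. The integral of $u$ at an intermediate time is therefore in general different from the QFI available at that time.

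### M2 Single-mode probes

Let $w=T'^\dagger T'$. By Eq. (S5) below, $\mathcal F=4\bar n(w-|z|^2/\tau)+\mathcal F_\parallel$. Here $\mathcal F_\parallel$ is the QFI of a single-mode channel whose transmittance τ and phase φ vary as $\tau'=2\,{\rm Re}\,z$ and $\varphi'={\rm Im}\,z/\tau$.

Fock and thermal probes give number-diagonal outputs with binomial and geometric statistics. Both have $\mathcal F_\parallel=\bar n\tau'^2/[\tau(1+Q_1\tau)]$.

The QFI of a Gaussian state is a covariance term, independent of α, plus $\mu'^{\mathsf T}\Sigma^{-1}\mu'$, where μ and Σ are the quadrature mean and covariance [16]. Here $\mu'=2|\alpha|({\rm Re}\,z,{\rm Im}\,z)/\sqrt\tau$ and $\Sigma={\rm diag}(1+Q_1\tau,1+Q_2\tau)$.

Leaving out the covariance term, all rows of the table give

$$\mathcal F=4\bar n\Big[w-\frac{Q_1({\rm Re}\,z)^2}{1+Q_1\tau}-\frac{Q_2({\rm Im}\,z)^2}{1+Q_2\tau}\Big].$$

The variation at $\eta G$ is $4\bar n[\delta w-2\,{\rm Re}(\lambda_\eta^*\delta z)+|\lambda_\eta|^2\delta\tau]$. Hence $\nabla\mathcal F(\eta G)=\xi\xi^\dagger$ with $\xi=2\sqrt{\bar n}\,(-\lambda_\eta,1)$, which proves Eq. (8).

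For the barrier, $T=(r,t)^{\mathsf T}$ and $T'=(2ikr,0)^{\mathsf T}$. The transmitted flux is $4\bar n|t|^2\int_0^1|\lambda_\eta|^2d\eta$, and integration gives Eq. (9).

## Supplementary Material

Sections S1 and S2 establish the structure and differentiability of $\mathcal F(G)$. Sections S3–S5 prove Results 1–3.

### S1 The QFI as a projection

A passive linear medium transforms annihilation operators like classical amplitudes, with additional input modes accounting for absorption [17]. If χ is the normally ordered characteristic function of the probe, that of the detected state ρ is therefore $\chi(T^\dagger\zeta)$. We use the variational form of the QFI [18],

$$\mathcal F=\sup_X\,\big[2\,{\rm Tr}(\rho'X)-{\rm Tr}(\rho X^2)\big],\tag{S1}$$

where $X$ is bounded and Hermitian. It cannot increase under θ-independent channels, and it is lower semicontinuous in $(\rho,\rho')$.

The function $\chi(T^\dagger\zeta)$ and its θ-derivative depend on ζ only through $Z^\dagger\zeta$. Modes orthogonal to the columns of $Z$ are thus vacuum factors in both ρ and $\rho'$. Two matrices $Z$ with the same $G$ differ by an isometry between their column spaces, so $\mathcal F$ depends only on $G$.

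**Purification.** Assume $0<G_{11}<1$ for the rest of S1 and in S2. We use a purification [19], with the environment gauge of Ref. [10]. Set

$$R=(1-T^\dagger T)^{1/2},\quad R'=-R^{-1}T^\dagger T',\quad U=\binom TR,\quad U'=\binom{T'}{R'} .$$

Then $U^\dagger U=1$ and $U^\dagger U'=0$, so $U'$ is tangent to a family of isometries. In particular, every $G\ge0$ with $0<G_{11}<1$ is realized by $Z=G^{1/2}$.

Let ψ purify the probe. Let $b$ and $e$ be the columns of annihilation operators for the upper and lower blocks of $U$, and let $\Gamma(U)$ be the second quantization of $U$. The output vector and its derivative are

$$\Psi=\Gamma(U)\psi,\qquad \Psi'=(b^\dagger Bb+e^\dagger\tilde Be)\Psi,\tag{S2}$$

with $B=T'G_{11}^{-1}T^\dagger$ and $\tilde B=R'R^{-1}$. We also have $b\Psi=T\,\Gamma(U)a\psi=TR^{-1}e\Psi$. We call the $e$ modes together with the purifying system the undetected side.

Equip the total space with the real inner product ${\rm Re}\langle\cdot,\cdot\rangle$. Let $\mathcal K$ be the closure of the vectors $X\Psi$, with $X$ bounded and Hermitian on the detected side, and let $P$ project onto $\mathcal K$. The expression in (S1) is $4\,{\rm Re}\langle X\Psi,\Psi'\rangle-\|X\Psi\|^2$, so

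$$\mathcal F=4\|P\Psi'\|^2 .\tag{S3}$$

Because $U^\dagger U'=0$, we have $\|\Psi'\|^2={\rm Tr}(nU'^\dagger U')$. As in Ref. [10], this gives

$$\mathcal F\le4\,{\rm Tr}\big[n\big(G_{22}+G_{21}(1-G_{11})^{-1}G_{12}\big)\big].\tag{S4}$$

**The complementary subspace.** Let $\tilde{\mathcal K}$ be the closure of the vectors $iY\Psi$, with $Y$ bounded and Hermitian on the undetected side. It is orthogonal to $\mathcal K$ because $\langle X\Psi,Y\Psi\rangle$ is real.

Use Schmidt bases, $\Psi=\sum_i\sqrt{p_i}\,|i\rangle|i\rangle$, completed by vectors of weight zero. A vector with components $w_{ij}$ orthogonal to both subspaces satisfies

$$\sqrt{p_j}\,w_{ij}+\sqrt{p_i}\,w_{ji}^*=0,\qquad \sqrt{p_i}\,w_{ij}-\sqrt{p_j}\,w_{ji}^*=0 .$$

Hence $(p_i+p_j)w_{ij}=0$. An operator acting on one side of Ψ produces no component with $p_i=p_j=0$. All such vectors, and by (S2) also $\Psi'$, therefore lie in $\mathcal K\oplus\tilde{\mathcal K}$.

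**Proof of Eq. (3).** Let Π project onto the range of $T$, and put $\Psi'_\perp=b^\dagger(1-\Pi)Bb\,\Psi$. This vector has exactly one photon in the detected modes outside that range, whereas $\Psi'-\Psi'_\perp$ and all vectors in $\tilde{\mathcal K}$ have none. It follows that $\Psi'_\perp\in\mathcal K$ and

$$\|P\Psi'\|^2=\|\Psi'_\perp\|^2+\|P(\Psi'-\Psi'_\perp)\|^2 .$$

The vector $\Psi'-\Psi'_\perp$ is the derivative belonging to the pair $(T,\Pi T')$, whose overlap matrix depends only on $G_{11}$ and $G_{12}$. Thus

$$\mathcal F=4\,{\rm Tr}\big[n(G_{22}-G_{21}G_{11}^{-1}G_{12})\big]+\mathcal F_\parallel(G_{11},G_{12}).\tag{S5}$$

If $G_{12}=0$, then $\Pi T'=0$ and $\mathcal F_\parallel=0$. This proves Eq. (3).

### S2 Differentiability and positivity

We show that $\mathcal Q$ is continuously differentiable and that $\nabla\mathcal F\ge0$. By Eq. (3), neither property depends on $G_{22}$, so we may enlarge $G_{22}$ until $G>0$. We then take $Z=G^{1/2}$, which is invertible.

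**Step 1: bounded photon number.** Suppose first that the probe has a maximal photon number, so that all relevant spaces are finite-dimensional. Changing $Z$ changes Ψ by an invertible operator on each side, and so the rank of ρ is constant. The equation $2\rho'=L\rho+\rho L$ then has a Hermitian solution $L$ that is smooth in $Z$. It attains the supremum (S1), and $L\Psi=2P\Psi'$. By stationarity,

$$\delta\mathcal F=2\,{\rm Tr}(L\,\delta\rho')-{\rm Tr}(L^2\delta\rho).$$

Attenuate the mode $b_v=v^\dagger b$ by setting $Z_s=e^{-svv^\dagger/2}Z$. Both ρ and $\rho'$ evolve under $\mathcal D(\cdot)=b_v(\cdot)b_v^\dagger-\frac12\{b_v^\dagger b_v,\cdot\}$. This gives the loss rate of Lu, Wang and Sun [13],

$$\frac{d\mathcal F}{ds}={\rm Tr}\,\rho\big(\{L,\mathcal D^*L\}-\mathcal D^*(L^2)\big)=-\big\|[b_v,L]\Psi\big\|^2 .$$

At $s=0$ we have $dG/ds=-Z^\dagger vv^\dagger Z$. Since $L$ commutes with $e$, we also have $Lb\Psi=TR^{-1}eL\Psi$. Therefore

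$$v^\dagger Z\,\nabla\mathcal F\,Z^\dagger v=4\,\big\|v^\dagger(b-TR^{-1}e)\,P\Psi'\big\|^2 .\tag{S6}$$

**Step 2: a bound independent of the maximal photon number.** Write $N=N_b+N_e$ for the total output photon number, which has the same distribution as that of the probe. We claim that, for a numerical constant $c$,

$$\|NP\Psi'\|\le c\,(\|B\|+\|\tilde B\|)\,\langle N^4\rangle^{1/2}.\tag{S7}$$

Let $O=b^\dagger Bb$ and $A=O^\dagger-O$. The projection of $O\Psi$ is $X\Psi$, where $X\rho+\rho X=O\rho+\rho O^\dagger$. Solving in the Schmidt bases gives

$$P(O\Psi)=O\Psi+\Theta,\qquad \Theta_{ij}=\frac{p_i\sqrt{p_j}}{p_i+p_j}A_{ij},$$

where Θ is supported on $p_i,p_j>0$. The coefficient equals $(p_ip_j)^{1/4}h(\ln p_i-\ln p_j)$ with $h(s)=e^{3s/4}/(1+e^s)$.

We now use the Fourier method familiar from matrix means [20]. Since $h$ is a Schwartz function, $h(s)=\int\hat h(t)e^{ist}dt$ with $\hat h$ integrable. Viewing Θ as a matrix,

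$$\Theta=\int\hat h(t)\,\rho^{1/4+it}A\,\rho^{1/4-it}\,dt .$$

On this matrix $N_b$ acts from the left and the transpose of $N_e$ acts from the right. Let $\tilde\rho$ be the state of the undetected side. Hölder's inequality for Schatten norms and $A^\dagger=-A$ give

$$\|N\Theta\|\le\|\hat h\|_{1}\,\|A\rho^{1/4}\|_4\,\big(\|N_b\rho^{1/4}\|_4+\|N_e\tilde\rho^{1/4}\|_4\big).$$

For any operator $K$, the Cauchy–Schwarz inequality yields

$$\|K\rho^{1/4}\|_4^4={\rm Tr}(\rho^{1/2}K^\dagger K\rho^{1/2}K^\dagger K)\le{\rm Tr}\,\rho(K^\dagger K)^2 .$$

The operator $O$ preserves $N_b$ and has norm at most $l\|B\|$ on the $l$-photon sector. Hence $\|N\Theta\|\le4\|\hat h\|_1\|B\|\langle N^4\rangle^{1/2}$ and $\|NO\Psi\|\le\|B\|\langle N^4\rangle^{1/2}$.

For $\tilde O=e^\dagger\tilde Be$, the vector $P(\tilde O\Psi)$ is $\tilde O\Psi$ minus its projection onto $\tilde{\mathcal K}$. The latter is obtained by applying the same calculation to $-i\tilde O$, with the two sides exchanged, and multiplying by $i$. This proves (S7).

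**Step 3: general probes.** Let $\psi_l$ be the normalized truncation of ψ to at most $l$ photons, and let $G_l\to G$ be any convergent sequence in the domain. The fourth moments of $\psi_l$ are bounded, and $\Psi_l\to\Psi$ and $\Psi'_l\to\Psi'$ in norm.

Given $\varepsilon>0$, S1 provides bounded $X,Y$ with $\|\Psi'-X\Psi-iY\Psi\|\le\varepsilon$. Then $\|P\Psi'-X\Psi\|\le\varepsilon$, and

$$\limsup_l\|P_l\Psi_l'-X\Psi_l\|\le\lim_l\|\Psi_l'-X\Psi_l-iY\Psi_l\|\le\varepsilon .$$

Hence $\Delta_l=P_l\Psi'_l-P\Psi'\to0$, and $\mathcal F_l(G_l)\to\mathcal F(G)$.

By (S7) and Fatou's lemma, $\|N\Delta_l\|$ is bounded. It follows that $\|N^{1/2}\Delta_l\|^2\le\|\Delta_l\|\,\|N\Delta_l\|\to0$. The right side of (S6) therefore converges to the same expression evaluated for ψ and $G$.

Since this holds for every sequence $G_l\to G$, the gradients $\nabla\mathcal F_l$ converge locally uniformly. Thus $\mathcal F$ is continuously differentiable and obeys (S6). As $Z$ is invertible, $\nabla\mathcal F\ge0$.

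### S3 Proof of Result 1

We now allow $0<G_{11}\le1$. For $0<\eta<1$, S2 applies at $\eta G$ and gives

$$\frac{d}{d\eta}\mathcal F(\eta G)={\rm Tr}[G\,\nabla\mathcal F(\eta G)]\ge0 .$$

By (S4), $\mathcal F(\eta G)\to0$ as $\eta\to0$. As $\eta\to1$, the attenuated pair $(\rho,\rho')$ converges to the original pair in trace norm. Monotonicity and lower semicontinuity then give $\mathcal F(\eta G)\to\mathcal F(G)$. This limit is finite, because the full scattering matrix is differentiable and $\langle N^2\rangle<\infty$, so that the total output vector is differentiable. Consequently

$$\int_0^1{\rm Tr}[G\,\nabla\mathcal F(\eta G)]\,d\eta=\mathcal F(G).\tag{S8}$$

The matrix $G_+=G+{\rm diag}(0,\mathbb 1)$ is positive definite because $G_{11}>0$. By Eq. (3), the lower right block of $\nabla\mathcal F$ is $4n$. The integral of ${\rm Tr}[G_+\nabla\mathcal F(\eta G)]$ is therefore $\mathcal F+4\langle N\rangle$. Since $\nabla\mathcal F\ge0$, the integral (4) converges absolutely, with $C\ge0$ and $C_{22}=4n$.

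The field $\tilde\Phi_k$ has detected amplitudes $Z\xi_k$. The flow into channel $v$ is $\sum_k|v^\dagger Z\xi_k|^2\ge0$. The total flow is ${\rm Tr}(CG)$, which equals $\mathcal F$ by (S8). The flux, source and sink are sums of sesquilinear forms in the $\xi_k$, and so depend only on $C$.

Differentiating Maxwell's equations with respect to θ and superposing gives

$$\nabla\times\tilde{\mathbf E}_k=i\omega\mu_0\tilde{\mathbf H}_k,\qquad\nabla\times\tilde{\mathbf H}_k=-i\omega\big(\epsilon\tilde{\mathbf E}_k+(\partial_\theta\epsilon)\mathbf E_k^0\big).$$

It follows that

$$\nabla\cdot{\rm Re}(\tilde{\mathbf E}_k^*\times\tilde{\mathbf H}_k)=-\omega\,{\rm Im}(\epsilon)|\tilde{\mathbf E}_k|^2-\omega\,{\rm Im}\big[(\partial_\theta\epsilon)\tilde{\mathbf E}_k^*\cdot\mathbf E_k^0\big].$$

Dividing by $2\hbar\omega$, integrating over frequency and summing over $k$ gives Eq. (6). ∎

### S4 Proof of Result 2

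Denote the rule (10) by $J_0$. For a single run, $\nabla f(M)=Z\,\nabla\mathcal F(Z^\dagger MZ)Z^\dagger\ge0$, so $J_0=ZCZ^\dagger$. Requirement 1 follows from (S8). Requirement 2 holds because inserting $W$ replaces $f(M)$ by $f(W^\dagger MW)$. Requirements 3 and 4 are immediate from Eq. (10).

Let $J$ be any rule that meets the requirements. By requirement 4 it depends only on $f$. Positive multiples of $f$ are realized by rescaling θ, and additivity together with monotonicity makes $J$ homogeneous. It therefore extends linearly to differences $g$ of efficiency functions, and $\nabla g\ge0$ implies $J[g]\ge0$.

By requirements 1 and 2, $J$ and $J_0$ agree on single-channel experiments routed into any mode $v$. Coherent probes give $f=v^\dagger Mv$, so $J[{\rm Tr}\,M]=\mathbb 1$.

**Step 1: subtracting single-channel experiments.** By M2, a thermal probe with θ-dependent attenuation, routed into $v$, has

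$$\nabla f(M)\propto\frac{vv^\dagger}{(1+s\,v^\dagger Mv)^2},$$

where $s>0$ is arbitrary. The functions $(1+s\eta)^{-2}$ span a dense subspace of the continuous functions on $[0,1]$, since their $s$-derivatives at zero give all monomials. The projectors $vv^\dagger$ span the Hermitian matrices.

Fix an efficiency function $f$ and $\varepsilon>0$. Choose a continuous cutoff $0\le\kappa\le1$, compactly supported in $(0,1)$, with $\int(1-\kappa)\,{\rm Tr}\nabla f(\eta\mathbb 1)\,d\eta\le\varepsilon$. Choose a real linear combination $f_0$ of the thermal functions with

$$\|\nabla f_0(\eta\mathbb 1)-\kappa(\eta)\nabla f(\eta\mathbb 1)\|\le\varepsilon\qquad(0\le\eta\le1).$$

For $g=f-f_0$ we then have

$$(J-J_0)[f]=(J-J_0)[g],\qquad\|J_0[g]\|\le2\varepsilon,\qquad{\rm Tr}\,J[g]={\rm Tr}\,J_0[g]\le(m+1)\varepsilon .\tag{S9}$$

Since $\nabla f\ge0$, we have $\nabla g(M)\ge\kappa({\rm Tr}M/m)\nabla f(M)-\nabla f_0(M)$. The right side is uniformly continuous near the segment $\{\eta\mathbb 1\}$ and has norm at most ε on it. Away from the segment we use $\nabla g\ge-\nabla f_0$, which is bounded. Hence there is a constant $K$ such that, for all $0<M<1$ and $\eta\in[0,1]$,

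$$\nabla g(M)\ge-\big(2\varepsilon+K\|M-\eta\mathbb 1\|_2^2\big)\mathbb 1,\tag{S10}$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

**Step 2: spreading the light over many channels.** Let $W:\mathbb C^m\to\mathbb C^D$ be a Haar-random isometry, with $D>m$. Fix unit vectors $x\in\mathbb C^m$ and $q\in\mathbb C^D$, and define

$$\gamma=D\,|q^\dagger Wx|^2,\qquad\bar g(M)=\mathbb E\big[\gamma\,g(W^\dagger MW)\big].$$

Only moments of $W$ up to degree eight are used below. By Carathéodory's theorem we may replace Haar measure by a finitely supported measure with the same moments, so that $\bar g$ is a finite linear combination.

For unit vectors $u$ and $x$, we have $\mathbb E|u^\dagger Wx|^{2l}\le l!/D^l$. The Cauchy–Schwarz and triangle inequalities give

$$\mathbb E\big[\gamma\|W^\dagger u\|^2\big]\le\frac{2m}D,\qquad\mathbb E\big[\gamma^2\|W^\dagger u\|^4\big]^{1/2}\le\frac{5m}D .$$

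Given a $D\times D$ matrix $0<M<1$, put $\eta={\rm Tr}M/D$ and $H=W^\dagger MW-\eta\mathbb 1$. A diagonal entry of $H$ has mean square ${\rm Tr}(M-\eta)^2/[D(D+1)]$. An off-diagonal entry has mean square at most ${\rm Tr}(M-\eta)^2/[D(D-1)]$. Both are at most $1/D$, because ${\rm Tr}(M-\eta)^2\le D/4$. Since also $\|H\|_2^2\le m$, we obtain $\mathbb E\|H\|_2^4\le m^3/D$.

Inserting these estimates and (S10) into $\nabla\bar g=\mathbb E[\gamma\,W\,\nabla g(W^\dagger MW)\,W^\dagger]$ gives

$$\nabla\bar g(M)\ge-\frac{\beta_D}D\,\mathbb 1,\qquad\beta_D=4m\varepsilon+\frac{5Km^{5/2}}{\sqrt D}.$$

Thus $\bar g+(\beta_D/D)\,{\rm Tr}M$ is non-decreasing, and so $J[\bar g]\ge-(\beta_D/D)\mathbb 1$.

**Step 3: conclusion.** Requirement 2 and the fourth-moment formula for a random unit vector give

$$q^\dagger J[\bar g]q=\mathbb E\big[\gamma\,q^\dagger WJ[g]W^\dagger q\big]=\frac{{\rm Tr}\,J[g]+x^\dagger J[g]x}{D+1}.$$

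Letting $D\to\infty$ yields ${\rm Tr}\,J[g]+x^\dagger J[g]x\ge-4m\varepsilon$ for every unit vector $x$. With (S9), this implies $(J-J_0)[f]\ge-(5m+3)\varepsilon\,\mathbb 1$. As ε is arbitrary, $(J-J_0)[f]$ is positive semidefinite. Its trace is zero by requirement 1, so it vanishes. ∎

### S5 Proof of Result 3

A coherent probe has $\mathcal F=4\|T'\alpha\|^2$, which implies (b) and (c).

For the converses, put $\alpha=\langle a\rangle$ and let $\mathcal F_\pm$ be the QFI at $\theta=0$ for $T_\pm=\sqrt\eta\,e^{\pm i\theta}\mathbb 1$. Use the purification with the θ-independent block $R=\sqrt{1-\eta}\,\mathbb 1$, for which $\Psi'=\pm iN_b\Psi$. For small η,

$$\Psi=|0\rangle\otimes\psi+\sqrt\eta\sum_j|1_j\rangle\otimes a_j\psi+O(\eta).$$

The remainder stays $O(\eta)$ in norm after applying $N_b$. Indeed, the exact zero- and one-photon components differ from those shown by the factor $(1-\eta)^{N_e/2}$, which is within $\eta N_e$ of unity. The components with two or more detected photons contribute at most $2\langle N_b(N_b-1)\rangle\le2\eta^2\langle N^2\rangle$ to $\|N_b\Psi\|^2$.

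Take $Y=1-|\psi\rangle\langle\psi|$ on the undetected side. Then

$$(N_b-Y)\Psi=\sqrt\eta\sum_j\alpha_j|1_j\rangle\otimes\psi+O(\eta).$$

Equation (S3) holds for any purification, and $P(iY\Psi)=0$. Therefore

$$\mathcal F_\pm\le4\|(N_b-Y)\Psi\|^2=4\eta\|\alpha\|^2+O(\eta^{3/2}).\tag{S11}$$

Assume (b). For $\eta<1/2$, feed two disjoint detectors through $T_+$ and $T_-$. Their union has $G_{12}=0$ and $G_{22}=2\eta\mathbb 1$, so its QFI is $8\eta\langle N\rangle$ by Eq. (3). Additivity and (S11) give $\langle N\rangle\le\|\alpha\|^2$ as $\eta\to0$.

Assume (c) instead. Then $C_{11}=0$, and positivity forces $C_{12}=0$. Hence $\mathcal F_+={\rm Tr}(CG)=4\eta\langle N\rangle$, and (S11) gives the same inequality.

In either case $\sum_j\|(a_j-\alpha_j)\psi\|^2=\langle N\rangle-\|\alpha\|^2\le0$. The probe is then a joint eigenstate of all $a_j$, which is the coherent state $|\alpha\rangle$. ∎
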